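\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\ARV}{\widetilde{\mathcal{V}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A direct proof of the gap theorem for\\ Perelman's reduced volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yokota's theorem that a complete ancient Ricci
flow with Ricci curvature bounded below and asymptotic reduced volume close
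to $1$ is the static Euclidean space. The Riccati equation along
$\cL$-geodesics shows directly that curvature costs a definite amount of
reduced volume. No limit of flows is taken, and the gap is effective.
\end{abstract}

\section{Introduction}

An \emph{ancient solution} to the Ricci flow, written in backward time, is a
smooth family of metrics $g(\tau)$, $\tau\in[0,\infty)$, on a connected
manifold $M$ with
\[
\partial_\tau g=2\Ric .
\]
To each point $p\in M$, Perelman \cite[Section 7]{P} attached a
non-increasing function $\tV_{(p,0)}(\tau)$, the \emph{reduced volume}. We
normalize it to be $1$ on the \emph{Gaussian soliton}, that is, on the
static Euclidean space. Our aim is a simple proof of the following result.

\begin{thm}[Yokota {\cite[Theorem 1.1]{Y}}]\label{main}
For every $n\ge2$ there is $\eps_n>0$ with the following property. Let
$(M^n,g(\tau))$, $\tau\in[0,\infty)$, be a complete ancient solution whose
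Ricci curvature is bounded below on each compact time interval. If
\[
\lim_{\tau\to\infty}\tV_{(p,0)}(\tau)>1-\eps_n
\]
for some $p\in M$, then $(M^n,g(\tau))$ is the Gaussian soliton.
\end{thm}

For a static solution this is Anderson's gap lemma for Ricci-flat manifolds
\cite[Gap Lemma 3.1]{A}, and that case suggests how to proceed. On a
Ricci-flat manifold, Gray's expansion \cite{G} reads
\[
\frac{\operatorname{Vol}B(p,r)}{\omega_nr^n}
=1-\frac{|\Rm|^2(p)}{120(n+2)(n+4)}\,r^4+O(r^6).
\]
Thus curvature causes a loss of volume, which by the Bishop--Gromov
inequality is never recovered. Where the curvature is almost maximal,
derivative estimates should make the loss a definite one.

For the Ricci flow we replace the expansion by an identity. Let $\ell$ be
the reduced distance and $E=\Ric+\Hess\ell-g/2\tau$. If one keeps the term
that is discarded in the proof of monotonicity, one finds
\[
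\lim_{\tau\to\infty}\tV_{(p,0)}(\tau)
=\int_\Omega\exp\Bigl(-2\int_0^\infty\tau|E|^2\,d\tau\Bigr)\,d\m(V).
\]
Here $\m$ is a Gaussian probability measure on $T_pM$, the set $\Omega$
consists of the initial vectors $V$ of $\cL$-geodesics that minimize
forever, and $E$ is evaluated along these geodesics. The tensor $E$ obeys a
Riccati equation. As $\tau\to0$ its forcing term, in the direction of a unit
vector $Y$, behaves like $-P(V)/2\tau$, where
\[
P(V)=2\Rm(Y,V,V,Y)-\Ric(Y,Y).
\]
If some plane through $Y$ has curvature $\pm1$, this quadratic polynomial is
bounded away from zero on a set of Gaussian measure at least $1/4$. For such
$V$ the tensor $E$ cannot be small, and the gap follows.

Yokota's proof takes a limit of counterexamples. It needs an injectivity
radius estimate, Hamilton's compactness theorem, the convergence of reduced
distances and volumes, the rigidity of flows with reduced volume $1$, and a
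finiteness theorem for the fundamental group. We need none of these. Later
gap and $\eps$-regularity theorems, for the entropy \cite{HN,Z,B} and for
the reduced volume \cite{CZ}, also argue by compactness, and they assume
bounded curvature on compact time intervals. The closest of them,
by Cheng and Zhang \cite{CZ}, rests on Bamler's theory of singular limits.
We quote only three standard results, all of which \cite{Y} uses as well:
the basic properties of $\cL$-geodesics, Shi's derivative estimates, and
Chen's theorem that ancient solutions have non-negative scalar curvature.

The plan of moving the base point to a point of almost maximal curvature is
Yokota's, and so is Lemma~\ref{base}, of which we give a shortened proof.
The Riccati equation is a form of Perelman's second variation formula.
Versions of it, with the term $|E|^2$ retained, appear in the work of
Topping \cite{T} and Lott \cite{L} on optimal transport. L.~Cheng \cite{C}
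has read off $|\Rm|^2$ from a small-scale expansion of the entropy to prove
rigidity theorems. What we add is the direct estimate of
Lemma~\ref{loss}, which takes the place of the limit argument.

Section~2 derives the identity above and treats flat manifolds. Section~3
contains three preparatory statements, Section~4 proves
Theorem~\ref{main}, and Section~5 comments on the constant and the
hypotheses.

\section{Comparison geometry of the Ricci flow}

From now on $(M^n,g(\tau))$ is a complete ancient solution with Ricci
curvature bounded below on compact time intervals. We write $R$ for the
scalar curvature and identify symmetric $2$-tensors with endomorphisms. For
orthonormal $Y,Z$, the sectional curvature is $\Rm(Y,Z,Z,Y)$.

\subsection{Definition of the reduced volume}

Fix $p\in M$. For a curve $\gamma$ with velocity $X=d\gamma/d\tau$, put
\[
\ell_{(p,0)}(q,\tau)=\frac1{2\sqrt\tau}\inf_\gamma
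\int_0^\tau\sqrt\sigma\,\bigl(|X|^2+R\bigr)\,d\sigma ,
\]
where $\gamma(0)=p$ and $\gamma(\tau)=q$. We abbreviate this to $\ell$, and set
\[
\tV_{(p,0)}(\tau)=\int_M(4\pi\tau)^{-n/2}e^{-\ell}\,d\mu_{g(\tau)},
\qquad \ARV(p,0)=\lim_{\tau\to\infty}\tV_{(p,0)}(\tau).
\]
The same quantities for the shifted flow $g(s+\cdot)$ and a point $q$ are
denoted by $\ell_{(q,s)}$, $\tV_{(q,s)}$ and $\ARV(q,s)$. A change of
variables shows that $\ARV(p,0)$ is unchanged when $g(\tau)$ is replaced by
$Qg(\tau/Q)$.

The critical curves, called \emph{$\cL$-geodesics}, solve
\begin{equation}\label{geod}
\nabla_X(\sqrt\tau X)=\tfrac12\sqrt\tau\,\nabla R-2\Ric(\sqrt\tau X).
\end{equation}
This equation is regular in the variable $t=\sqrt\tau$. So for $V\in T_pM$
there is a solution $\gamma_V$ with $\gamma_V(0)=p$ and
$\sqrt\tau X\to V$ as $\tau\to0$, and $\gamma_V(t^2)$ is smooth in $(V,t)$
up to $t=0$. Let $\Omega(\tau)$ be the set of $V$ for which
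$\gamma_V|_{[0,\tau]}$ exists, is the unique minimizer between its
endpoints, and has non-conjugate endpoints. Perelman's Harnack expression is
the quadratic form in $Y$ given by
\begin{equation}\label{H}
\begin{split}
\cH(X,Y)={}&2\Rm(Y,X,X,Y)-\tfrac1\tau\Ric(Y,Y)\\
&+4(\nabla_Y\Ric)(X,Y)-4(\nabla_X\Ric)(Y,Y)\\
&-\Hess R(Y,Y)-2(\partial_\tau\Ric)(Y,Y)+2|\Ric(Y)|^2 .
\end{split}
\end{equation}

We use the following facts from \cite[Section 7]{P}. Facts (b) and (c) are
local computations along a geodesic. That (a) and the smoothness in (b) hold
under a lower Ricci bound is shown in \cite[Lemmas 2.8, 2.9 and 2.14]{Ye}.
\begin{enumerate}
\item[(a)] The sets $\Omega(\tau)$ are open and decrease in $\tau$. The map
$V\mapsto\gamma_V(\tau)$ is a diffeomorphism from $\Omega(\tau)$ onto an
open set of full measure in $M$. We write $\cL J_V(\tau)$ for its Jacobian
with respect to $g(0)$ and $g(\tau)$.
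\item[(b)] For $V\in\Omega(\tau)$, the function $\ell$ is smooth near
$(\gamma_V(\tau),\tau)$, its gradient is the velocity $X$, and
\begin{equation}\label{HJ}
2\partial_\tau\ell+|\nabla\ell|^2=R-\ell/\tau .
\end{equation}
\item[(c)] Along $\gamma_V$, as long as $V\in\Omega(\tau)$,
\[
\frac d{d\tau}\log\cL J_V=\Delta\ell+R,\qquad
\frac{d\ell}{d\tau}=-\frac1{2\tau^{3/2}}
\int_0^\tau\sigma^{3/2}\tr\cH(X,\cdot)\,d\sigma ,
\]
and the density
$w_V(\tau):=(4\pi\tau)^{-n/2}e^{-\ell(\gamma_V(\tau),\tau)}\cL J_V(\tau)$
tends to $\pi^{-n/2}e^{-|V|^2}$ as $\tau\to0$.
\end{enumerate}
Finally, put $\Omega=\bigcap_{\tau>0}\Omega(\tau)$, and let
$d\m=\pi^{-n/2}e^{-|V|^2}dV$, a probability measure on $T_pM$.

\subsection{Monotonicity with a remainder}

Recall that $E=\Ric+\Hess\ell-g/2\tau$. Call a vector field $Y$ along
$\gamma_V$ \emph{transported} if $\nabla_XY=-\Ric(Y)$. Such a field is
determined by its value at $\tau=0$, which is arbitrary. Since
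$\partial_\tau g=2\Ric$, inner products of transported fields are constant.

\begin{lem}\label{riccati}
Let $V\in\Omega(\tau)$, and let $Y$ be a transported unit field along
$\gamma_V$. Then
\begin{equation}\label{ric}
\tau^{3/2}E(Y,Y)+\int_0^\tau\sigma^{3/2}|E(Y)|^2\,d\sigma
=-\frac12\int_0^\tau\sigma^{3/2}\cH(X,Y)\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Put $A=\Hess\ell$. The Ricci identity and the variation of the Christoffel
symbols give
\begin{align*}
\tfrac12\bigl(\Hess|\nabla\ell|^2\bigr)(Y,Y)
&=(\nabla_XA)(Y,Y)+|A(Y)|^2+\Rm(Y,X,X,Y),\\
(\Hess\partial_\tau\ell)(Y,Y)
&=(\partial_\tau A)(Y,Y)+2(\nabla_Y\Ric)(X,Y)-(\nabla_X\Ric)(Y,Y).
\end{align*}
By \eqref{HJ}, the sum of these two lines is
$\frac12\Hess R(Y,Y)-A(Y,Y)/2\tau$. Now let $S=A+\Ric$. As $Y$ is
transported,
\[
\frac d{d\tau}\bigl[S(Y,Y)\bigr]
=(\partial_\tau S+\nabla_XS)(Y,Y)-2\langle S(Y),\Ric(Y)\rangle .
\]
Since $|A(Y)|^2+2\langle S(Y),\Ric(Y)\rangle=|S(Y)|^2+|\Ric(Y)|^2$,
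comparison with \eqref{H} yields
\[
\frac d{d\tau}\bigl[S(Y,Y)\bigr]+|S(Y)|^2+\frac{S(Y,Y)}{2\tau}
=-\frac12\cH(X,Y).
\]
Substituting $S=E+g/2\tau$ turns this into
\[
\frac d{d\tau}\bigl[\tau^{3/2}E(Y,Y)\bigr]+\tau^{3/2}|E(Y)|^2
=-\frac12\tau^{3/2}\cH(X,Y).
\]
It remains to see that there is no boundary term at $\tau=0$. Varying $V$ in
a direction $U$ produces a field $J=2tU+O(t^2)$ along $\gamma_V$ which is
smooth in $t=\sqrt\tau$. By (b), $A(J)=\nabla_JX=\nabla_XJ=O(1/t)$. Hence
$A$ and $E$ are $O(1/\tau)$, and $\tau^{3/2}E\to0$.
\end{proof}

\begin{thm}\label{formula}
For $V\in\Omega$, let $I(V)=\int_0^\infty\tau|E|^2(\gamma_V(\tau),\tau)\,d\tau
\in[0,\infty]$. Then
\begin{equation}\label{arv}
\ARV(p,0)=\int_\Omega\lim_{\tau\to\infty}w_V(\tau)\,dV
=\int_\Omega e^{-2I(V)}\,d\m(V).
\end{equation}
\end{thm}

\begin{proof}
Sum \eqref{ric} over a transported orthonormal frame. Together with (c),
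this gives, for $V\in\Omega(\tau)$,
\[
\frac d{d\tau}\log w_V
=\tr E+\frac1{2\tau^{3/2}}\int_0^\tau\sigma^{3/2}\tr\cH(X,\cdot)\,d\sigma
=-\frac1{\tau^{3/2}}\int_0^\tau\sigma^{3/2}|E|^2\,d\sigma .
\]
So $w_V$ is non-increasing and at most $\pi^{-n/2}e^{-|V|^2}$. For
$V\in\Omega$, the integral of the right side over $(0,\infty)$ is $-2I(V)$,
because $\int_\sigma^\infty\tau^{-3/2}d\tau=2\sigma^{-1/2}$. By (a),
$\tV_{(p,0)}(\tau)=\int_{\Omega(\tau)}w_V(\tau)\,dV$, and dominated
convergence gives \eqref{arv}.
\end{proof}

\subsection{Example: flat manifolds}

\begin{lem}\label{flat}
If every $g(\tau)$ is flat and $\ARV(p,0)>1/2$, then the flow is the
Gaussian soliton.
\end{lem}

\begin{proof}
The flow is static, $\exp_p$ is a Riemannian covering from the Euclidean
space $T_pM$, and $\gamma_V(\tau)=\exp_p(2\sqrt\tau V)$. If the covering is
not trivial, then $\exp_p(a)=p$ for some $a\ne0$. For $V\in\Omega$ the
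geodesic $\exp_p(tV)$ is a ray, so $|tV|\le|tV-a|$ for all $t>0$. Thus
$\Omega$ lies in the half-space $\langle V,a\rangle\le0$, and \eqref{arv}
gives $\ARV(p,0)\le\m(\Omega)\le1/2$.
\end{proof}

\section{Preliminary results}

Let $\kappa(x,\tau)$ be the largest absolute value of a sectional curvature
of $g(\tau)$ at $x$.

\subsection{A short-time estimate}

Suppose that
\begin{equation}\label{bound}
\kappa\le4\quad\text{on }B_{g(0)}(p,1)\times[0,1].
\end{equation}
Then the metrics $g(\tau)$ are uniformly equivalent there, and Shi's local
estimates (\cite{S}; see \cite[Theorem 14.14]{V}) give
\begin{equation}\label{shi}
|\Rm|+|\nabla\Rm|+|\nabla^2\Rm|\le C(n)\quad\text{on }
D:=B_{g(0)}(p,\tfrac12)\times[0,\tfrac12].
\end{equation}

\begin{prop}\label{short}
There is $\delta=\delta(n)\in(0,\frac12]$ such that the following holds
under \eqref{bound}. Let $V\in\Omega$ with $|V|^2\le4n$, let $Y$ be a
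transported unit field along $\gamma_V$, and let
$P(V)=2\Rm(Y,V,V,Y)-\Ric(Y,Y)$, evaluated at $(p,0)$. Then
\[
|\tau\cH(X,Y)-P(V)|\le\tfrac18\quad\text{for }0<\tau\le\delta .
\]
\end{prop}

\begin{proof}
Constants $C$ depend only on $n$. By \eqref{shi} and the evolution equation
of the curvature, also $|\partial_\tau\Rm|+|\partial_\tau\Ric|\le C$ on $D$.
Put $W=\sqrt\tau X$. While $(\gamma_V(\tau),\tau)$ stays in $D$, equation
\eqref{geod} gives $\frac d{d\tau}|W|^2\le C(1+|W|^2)$. Hence
\[
|W|+|\nabla_XW|\le C,\qquad |X|\le C\tau^{-1/2},\qquad
d_{g(0)}(p,\gamma_V(\tau))\le C\sqrt\tau .
\]
The last bound shows that the curve stays in $D$ up to a time $\delta(n)>0$.

On $[0,\delta]$ consider $\phi(\tau)=2\Rm(Y,W,W,Y)-\Ric(Y,Y)$, evaluated at
$(\gamma_V(\tau),\tau)$. We have $\phi(0)=P(V)$, and the bounds above give
$|\phi'|\le C\tau^{-1/2}$. The first line of \eqref{H} is $\phi/\tau$, and
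the other two are at most $C\tau^{-1/2}$ in absolute value. Therefore
$|\tau\cH(X,Y)-P(V)|\le C\sqrt\tau$, and it suffices to decrease $\delta$.
\end{proof}

\subsection{Asymptotic reduced volume}

By a theorem of Chen \cite[Corollary 2.5]{Ch}, every complete ancient
solution has $R\ge0$. This lets us move the base point into the past.

\begin{lem}[{\cite[Lemma 3.1]{Y}}]\label{base}
For all $q\in M$ and $s\ge0$ we have $\ARV(q,s)\ge\ARV(p,0)$.
\end{lem}

\begin{proof}
Let $V\in\Omega$ and $\tau>s+1$. Join $(q,s)$ to $(\gamma_V(s+1),s+1)$ by a
fixed curve, and then follow $\gamma_V$. We have $|X|^2+R\ge0$, and
$\frac{\sigma-s}{\tau-s}\le\frac\sigma\tau$ for $\sigma\le\tau$. So, with
$C_V$ independent of $\tau$,
\begin{align*}
\ell_{(q,s)}(\gamma_V(\tau),\tau-s)
&\le\frac{C_V}{\sqrt{\tau-s}}
+\frac12\int_{s+1}^\tau\sqrt{\frac{\sigma-s}{\tau-s}}\,
\bigl(|X|^2+R\bigr)\,d\sigma\\
&\le\frac{C_V}{\sqrt{\tau-s}}+\ell_{(p,0)}(\gamma_V(\tau),\tau).
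\end{align*}
Thus $h_V(\tau):=\ell_{(p,0)}(\gamma_V(\tau),\tau)
-\ell_{(q,s)}(\gamma_V(\tau),\tau-s)$ has
$\liminf_{\tau\to\infty}h_V(\tau)\ge0$. Restrict the integral defining
$\tV_{(q,s)}(\tau-s)$ to the image of $\Omega$ under
$V\mapsto\gamma_V(\tau)$. As $(\tau-s)^{-n/2}\ge\tau^{-n/2}$, we get
\[
\tV_{(q,s)}(\tau-s)\ge\int_\Omega e^{h_V(\tau)}w_V(\tau)\,dV .
\]
Let $\tau\to\infty$, and apply Fatou's lemma and \eqref{arv}.
\end{proof}

\subsection{Point picking}

The next lemma is the usual selection argument (compare
\cite[Section 10]{P}). The lower Ricci bound makes distance distortion
estimates unnecessary.

\begin{lem}\label{pick}
If some $g(\tau)$ is not flat, there is a point $(q,s)$ with
$Q:=\kappa(q,s)>0$ such that $\kappa\le4Q$ on
$B_{g(s)}(q,Q^{-1/2})\times[s,s+Q^{-1}]$.
\end{lem}

\begin{proof}
Otherwise, starting from any point with $\kappa>0$, we obtain a sequence
$(x_i,s_i)$ for which the numbers $r_i=\kappa(x_i,s_i)^{-1/2}$ satisfy
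\[
r_{i+1}<r_i/2,\qquad s_i\le s_{i+1}\le s_i+r_i^2,\qquad
d_{g(s_i)}(x_i,x_{i+1})<r_i .
\]
The times $s_i$ converge. On a compact interval $[0,T]$ containing them, the
lower Ricci bound gives $g(\tau)\ge c\,g(0)$ for some $c>0$. So $(x_i)$ is a
Cauchy sequence for the complete metric $g(0)$, and $(x_i,s_i)$ converges.
This is impossible, since $\kappa(x_i,s_i)\to\infty$.
\end{proof}

\section{Proof of the main theorem}

With $\delta$ from Proposition~\ref{short}, set
\begin{equation}\label{eps}
\eta=(\delta/100)^2,\qquad \eps_n=\tfrac14\bigl(1-e^{-2\eta}\bigr).
\end{equation}

\begin{lem}\label{loss}
If \eqref{bound} holds and $\kappa(p,0)=1$, then $\ARV(p,0)\le1-\eps_n$.
\end{lem}

\begin{proof}
Choose orthonormal $Y,Z\in T_pM$ with $\Rm(Y,Z,Z,Y)=\pm1$ at time $0$. Let
$P(V)=2\Rm(Y,V,V,Y)-\Ric(Y,Y)$ and
\[
G=\bigl\{V\in T_pM:\ |V|^2\le4n,\ |P(V)|\ge\tfrac14\bigr\}.
\]

We first show that $\m(G)\ge1/4$. On a line parallel to $Z$, with arclength
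$z$, the polynomial $P$ has the form $\pm2(z-z_0)^2+b$. The condition
$|P|<1/4$ confines $(z-z_0)^2$ to an interval of length $1/4$, hence
$|z-z_0|$ to an interval of length at most $1/2$, and hence $z$ to a set of
length at most $1$. By Fubini's theorem,
$\m\{|P|<1/4\}\le\pi^{-1/2}<5/8$. Also $\m\{|V|^2>4n\}\le1/8$, because
$\int|V|^2d\m=n/2$. This proves the claim.

Next let $V\in G\cap\Omega$, and transport $Y$ along $\gamma_V$. By
Proposition~\ref{short}, on $(0,\delta]$ the function $\tau\cH(X,Y)$ has a
fixed sign and absolute value at least $1/8$. The right side of \eqref{ric}
is then at least $\tau^{3/2}/24$ in absolute value, while the left side is
at most $\tau^{3/2}|E|+\tau^{1/2}I(V)$ in absolute value. Therefore
\[
\frac\tau{24}\le\tau|E|+I(V)\quad\text{for }0<\tau\le\delta .
\]
Integrating over $(0,\delta)$ and using the Cauchy--Schwarz inequality, we
find $\delta^2/48\le\delta\sqrt{I(V)}+\delta I(V)$. It follows that
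$I(V)\ge\eta$.

Now \eqref{arv} gives
$\ARV(p,0)\le1-\m(G)+e^{-2\eta}\m(G)\le1-\eps_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that some $g(\tau)$ is not flat, and take $(q,s)$ and $Q$ from
Lemma~\ref{pick}. The flow $Qg(s+\tau/Q)$ with base point $q$ satisfies the
hypotheses of Lemma~\ref{loss}. By Lemma~\ref{base} and scale invariance,
\[
\ARV(p,0)\le\ARV(q,s)\le1-\eps_n ,
\]
contrary to assumption. So every $g(\tau)$ is flat. Since $\eps_n<1/2$,
Lemma~\ref{flat} shows that the flow is the Gaussian soliton.
\end{proof}

\section{Concluding remarks}

\begin{rem}
The constant \eqref{eps} can be computed from $n$ and the constant in Shi's
estimate \eqref{shi}. It is far from optimal, and it does not decide whether
the optimal gap stays positive as $n\to\infty$, a question raised in
\cite[Remark 6.2]{Y}.
\end{rem}

\begin{rem}
The lower Ricci bound enters only through the facts quoted in Section~2.1
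and through Lemma~\ref{pick}. No global upper curvature bound and no
non-collapsing assumption is used. For a static Ricci-flat metric, $\ARV$ is
the asymptotic volume ratio, so the argument also proves Anderson's lemma
with an effective constant.
\end{rem}

\end{document}
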